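# Which hypergeometric BKP tau-functions solve KdV?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlov proved that every hypergeometric series in Schur Q-functions is a BKP tau-function. We determine exactly when such a series has the strictly stronger property of being a KdV tau-function, with no genericity assumption. Besides exponentials, there are three families: a q-family for each odd integer d, a cyclotomic family, and a family of polynomials. The generalized Brézin–Gross–Witten and Kontsevich–Witten tau-functions occur at q = 1, with d = 1 and d = 3. We also extend their Q-function expansions to an explicit curve of time translates.

## 1. Introduction

### 1.1 Setting and previous results

Let $t=(t_1,t_3,\dots)$ and $\xi(t,x)=\sum t_kx^k$. For a strict partition $\lambda$, let $Q_\lambda(t)$ be Schur's Q-function, normalized by $\sum Q_n(t)x^n=e^{2\xi(t,x)}$. Put $P_\lambda=2^{-\ell(\lambda)}Q_\lambda$.

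A *datum* is a function $r:\mathbb Z_{>0}\to\mathbb C$ together with a series
$$h(x)=\sum_{n\ge0} h_nx^n=e^{2\xi(s,x)},\qquad s_k\in\mathbb C.$$
Equivalently, $h_0=1$ and $h(x)h(-x)=1$. Put $\rho_n=r(1)\cdots r(n)$ and
$$\tau_{r,h}(t)=\sum_{\lambda\ \rm strict}\Big(\prod_i\rho_{\lambda_i}\Big)Q_\lambda(s)P_\lambda(t).$$

Orlov's theorem [O] says that $\tau_{r,h}(t/2)$ is a BKP tau-function. His second set of times is $t^*=2s$.

A *KdV tau-function* is a KP tau-function independent of the even times. Alexandrov [A2] proved that if $\tau(t)$ is a KdV tau-function, then $\tau(t/2)$ is a BKP tau-function. The converse is false. Orlov's conclusion is known to improve to KdV in two important cases.

* **The Kontsevich–Witten tau-function $\tau_{KW}$.** Its Q-expansion is due to Mironov and Morozov [MM]. Its hypergeometric form was conjectured in [A1] and proved by Liu and Yang [LY1]; see also [MMNO]. The datum can be taken to be
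$$h=e^{-\hbar x^3/24},\qquad r(3k)=1-6k,\quad r(3k+1)=1+6k,\quad r(3k+2)=1.$$
* **The generalized Brézin–Gross–Witten (BGW) tau-function.** Here $h=e^{\hbar x/2}$ and $r(n)=(n-\frac12)^2-\nu^2$. This was conjectured in [A1] and proved in [A3] and [LY2].

To my knowledge, these are the only previously known examples apart from elementary solutions, and no classification was known.

### 1.2 New results

Let $N=\sup\{n:\rho_n\ne0\}$, which may be infinite. Define
$$u_n=r(n+1)-r(1),\qquad \sum_{i,j\ge0}S_{i,j}x^iy^j=\frac{h(x)h(y)-1}{x+y}.$$

**Theorem 1.** *The series $\tau_{r,h}$ is a KdV tau-function if and only if*
$$u_nS_{n+1,m-1}=u_mS_{n-1,m+1}\qquad(1\le n,m\le N).\tag{E}$$

Call two data *equivalent* if they are related by the following operations. Neither changes $\tau_{r,h}$ (see §2).

* **(G1)** If $N<\infty$, change $r(n)$ for $n>N+1$ and $s_k$ for $k>2N$.
* **(G2)** Suppose $h\in\mathbb C[[x^g]]$. Take a $g$-periodic function $C:\mathbb Z\to\mathbb C^*$ with $C(n)=C(1-n)$, and $\kappa$ with $\kappa^g=C(1)\cdots C(g)$. Replace $(r,h(x))$ by $(Cr,h(x/\kappa))$.

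With $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, define the following rational functions of $q$:
$$v_n=\frac{(1-q^n)(1+q)}{(1+q^n)(1-q)},\qquad w_n=\frac{v_nv_{n+1}}{v_2},$$
$$H_n=\prod_{j=0}^{n-1}\frac1{1+v_j}=\Big(\frac{1-q}2\Big)^n\frac{(-1;q)_n}{(q;q)_n}.$$
Put $H(x)=\sum H_nx^n$. At $q=1$ we have $v_n=n$ and $H=e^x$.

**Theorem 2 (classification).** *Suppose $\tau_{r,h}\neq1$. Then $\tau_{r,h}$ is a KdV tau-function if and only if $(r,h)$ is equivalent to a datum in the list below. Here $\beta\in\mathbb C$ and $z\in\mathbb C^*$, and $r(n)=1$ wherever no value is specified.*

**(0) Exponentials.** *$r\equiv1$ and $h$ is arbitrary.*

**(I) The q-families.** *$d\ge1$ is odd, $h(x)=H(zx^d)$, and*
$$r(n+1)=1+\beta w_n\quad\text{if }d=1,$$
$$r(dk)=1-\beta v_k,\quad r(dk+1)=1+\beta v_k\quad(k\ge1)\quad\text{if }d\ge3.$$
*These formulas are imposed on $r(n)$ for $n\le N+1$ and on $h_n$ for $n\le2N$. The parameter $q\in\mathbb C\setminus\{\pm i\}$ is any point where those rational functions are regular.*

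**(II) The cyclotomic family.** *$M\ge2$, $c\ne0$, and $R$ is any of the $2^M$ polynomials with $R(0)=1$ and $R(x)R(-x)=1-cx^{2M}$. The datum is*
$$h(x)=\frac{R(x)}{\sqrt{1-cx^{2M}}},\qquad r(kM)=1+\frac\beta k,\quad r(kM+1)=1-\frac\beta k\quad(k\text{ odd}).$$

**(III) Sporadic polynomials.** *$N\ge4$ is even, $b\ne0$, and*
$$h(x)=\frac{1+zx}{1-zx}\,e^{-b(zx)^{N+1}},\qquad r(2)=\dots=r(N)=b,\quad r(N+1)=0.$$

For example, let $a\ne0$ and let $q$ not be a root of unity. The case $d=1$ gives the KdV tau-function
$$\sum_\lambda z^{|\lambda|}\prod_i\frac{(a;q)_{\lambda_i}(q/a;q)_{\lambda_i}}{(q^2;q^2)_{\lambda_i}}\ \prod_{i<j}\frac{q^{\lambda_j}-q^{\lambda_i}}{1-q^{\lambda_i+\lambda_j}}\ P_\lambda(t).\tag{1}$$
With $a=q^{\nu+1/2}$ and $z=\hbar/(1-q)$, it tends to the generalized BGW function as $q\to1$.

Rational weights, which give Orlov's analogues of ${}_pF_s$, are rigid.

**Corollary 3.** *Let $r$ be a nonconstant rational function with no zeros or poles at positive integers, and let $h\ne1$. Then $\tau_{r,h}$ is a KdV tau-function if and only if $h=e^{zx}$ and $r(n)=\alpha+\beta n(n-1)$. This is the generalized BGW case.*

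The last result describes the dependence on $q$. Put $q=e^{2\eta}$, and for any $a$ write
$$v_a=\frac{\tanh a\eta}{\tanh\eta},\qquad \langle a\rangle=\frac{\sinh a\eta}{\sinh\eta}.$$
For odd $d$ and $L\in\mathbb C^*$, set $\varphi(k)=1-v_{k/d}/v_L$ if $d\mid k$, and $\varphi(k)=1$ otherwise. Let $Z_{d,L}(t;\eta)$ be the series $\tau_{r,h}$ with
$$r(n)=\varphi(n-1)\varphi(-n),\qquad h(x)=H(\langle L\rangle^2x^d).\tag{2}$$

**Theorem 4.** *Let $\gamma_{dk}=\dfrac{\sinh^k\eta}{2k\sinh k\eta}$ for $k=3,5,7,\dots$, and let all other $\gamma_j$ be zero. As formal series in $\eta$ and $t$,*
$$\frac{Z_{d,L}(t+\gamma;0)}{Z_{d,L}(\gamma;0)}=Z_{d,L}(t;\eta).$$

By §1.1, $Z_{3,-1/6}(t;0)$ is $\tau_{KW}$ at $\hbar=-2/3$. Likewise, $Z_{1,\nu-1/2}(t;0)$ is the generalized BGW function at $\hbar=-2$. Other values of $\hbar$ follow by homogeneity. Thus the expansions in [MM, LY1, A3, LY2] are the case $\eta=0$ of explicit expansions along a curve of translates. For $\tau_{KW}$, these translations correspond to inserting $\kappa$-classes [MZ].

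### 1.3 Facts used

Write $[x]$ for the times $t_k=x^k/k$. For a skew matrix $A=(a_{n,m})_{n,m\ge0}$, put
$$\tau_A=\sum_\lambda\operatorname{Pf}(a_{\lambda_i,\lambda_j})\,P_\lambda(t),$$
appending a zero part to $\lambda$ when its length is odd. Besides standard identities from [Mac], we use three published results.

**(F1)** Every BKP tau-function with constant term 1 equals $\tau_A(t/2)$ for some $A$ [DJKM, HB, WY]. Hence, by [A2], every KdV tau-function with constant term 1 equals some $\tau_A(t)$.

**(F2)** (Sato; see [HB].) The KP tau-functions $T$ with $T(0)=1$ are exactly the series given by
$$T([x_1]+\dots+[x_n])=\frac{\det(\phi_j(x_i))}{\det(x_i^{1-j})}$$
for some sequence $\phi_j=x^{1-j}(1+O(x))$, $j\ge1$. If the span of the $\phi_j$ is stable under multiplication by $x^{-2}$, then $T$ is a KdV tau-function times $\exp\sum c_kt_{2k}$ for some constants $c_k$.

**(F3)** Let $\delta_n=(n,n-1,\dots,1)$. Every polynomial KdV tau-function is a constant times a translate of a Schur function $s_{\delta_n}$ [KL]. Moreover $s_{\delta_n}=P_{\delta_n}$ [Mac, III.8].

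## 2. Proof of Theorem 1

The necessity part of the next lemma is essentially Wang and Yang's relation between KP and BKP affine coordinates [WY].

**Lemma 5.** *Put $f_n=a_{n,0}$ and $g_n=a_{n+1,0}+a_{n,1}$. Then $\tau_A$ is a KdV tau-function if and only if*
$$a_{n+1,m}+a_{n,m+1}=g_nf_m-g_mf_n\qquad(n,m\ge1).\tag{3}$$

*Proof.* In two variables, $P_\lambda=0$ if $\ell(\lambda)>2$, and
$$P_{(n,m)}=\frac{x+y}{x-y}(x^ny^m-x^my^n)\qquad(n>m\ge0).$$
Therefore
$$\Phi(x,y):=(x-y)\,\tau_A([x]+[y])=x-y+(x+y)\sum a_{n,m}x^ny^m.$$
In particular, $\Phi$ determines $A$.

Consider an identity
$$\Phi=F(x)G(y)-F(y)G(x),\qquad F=x+O(x^2),\quad G=1+O(x^2).\tag{4}$$
The coefficients of $y^0$ and $y^1$ force $F=x+\sum_{n\ge1}f_nx^{n+1}$ and $G=1-\sum_{n\ge1}g_nx^{n+1}$. By antisymmetry, the remaining conditions are exactly (3).

If $\tau_A$ is a KdV tau-function, (F2) gives (4) with $F=x\phi_1$ and $G=x\phi_2$, after subtracting a multiple of $\phi_1$ from $\phi_2$.

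Conversely, assume (4). Apply (F2) to $\phi_{2k+1}=x^{-2k-1}F$ and $\phi_{2k+2}=x^{-2k-1}G$. The resulting $T$ satisfies $T([x]+[y])=\tau_A([x]+[y])$. Setting $y=-x$ shows that all $c_k$ vanish, so $T$ is a KdV tau-function. By (F1), $T=\tau_{A'}$ for some $A'$. Since $A'$ and $A$ give the same $\Phi$, they are equal. ∎

The array $S$ is symmetric. With $S_{-1,j}=S_{i,-1}=0$, it satisfies $S_{i,j-1}+S_{i-1,j}=h_ih_j$ for $i+j>0$. Hence
$$S_{i,j}=\sum_{k=0}^j(-1)^{j-k}h_kh_{i+j+1-k},\tag{5}$$
$$S_{n+1,m-1}-S_{n-1,m+1}=h_{n+1}h_m-h_nh_{m+1}.\tag{6}$$
We call $i+j+1$ the *level* of $S_{i,j}$.

Schur's definition of $Q_\lambda(s)$ is the Pfaffian of the entries
$$Q_{n,m}=h_nh_m-2S_{n,m-1}=S_{n-1,m}-S_{n,m-1}\qquad(n+m>0).$$
Thus $\tau_{r,h}=\tau_A$ with $a_{n,m}=\rho_n\rho_mQ_{n,m}$. For this matrix,
$$f_n=\rho_nh_n,\qquad g_n=\rho_n\big((r(n+1)-2r(1))h_{n+1}+r(1)h_1h_n\big).$$
The left side of (3) minus its right side is
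$$-2\rho_n\rho_m\big[r(n+1)S_{n+1,m-1}-r(m+1)S_{n-1,m+1}-r(1)(h_{n+1}h_m-h_nh_{m+1})\big].$$
By (6), the bracket equals $u_nS_{n+1,m-1}-u_mS_{n-1,m+1}$. This proves Theorem 1. ∎

Operation (G1) clearly preserves $A$. In (G2), $a_{n,m}=0$ unless $g\mid n+m$. In that case the factor gained by $\rho_n\rho_m$ is $C(1-m)\cdots C(n)=\kappa^{n+m}$, which cancels the rescaling of $h$. So (G2) also preserves $A$.

Write E$(n,m)$ for a single equation in (E). It is unchanged by swapping $n$ and $m$, and is trivial for $n=m$. By (6), it is equivalent to
$$(u_n-u_m)S_{n+1,m-1}=u_m(h_nh_{m+1}-h_{n+1}h_m).\tag{E'}$$
The nontrivial equations involve only $u_1,\dots,u_N$ and $h_1,\dots,h_{2N}$. They are invariant under rescaling $u$ and under rescaling $x$.

## 3. The listed data satisfy (E)

For family (0), $u=0$. In the other families we rescale freely.

### Family I

It suffices to work over $\mathbb C(q)$. With $\theta=\big(\frac{1-q}{1+q}\big)^2$ we have
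$$v_{n+1}=\frac{1+v_n}{1+\theta v_n},\qquad v_2=\frac2{1+\theta}=\frac{(1+q)^2}{1+q^2}.\tag{7}$$
Define the symmetric array
$$\hat S_{i,j}=\frac{H_iH_j}{1+v_i+v_j+\theta v_iv_j}.$$
By (7) and $H_{B-1}=(1+v_{B-1})H_B$,
$$\hat S_{A,B-1}=\frac{v_B\,H_AH_B}{v_A+v_B},\qquad \hat S_{A-1,B}=\frac{v_A\,H_AH_B}{v_A+v_B}\qquad(A+B>0).\tag{8}$$
These add up to $H_AH_B$. Hence $(x+y)\sum\hat S_{i,j}x^iy^j=H(x)H(y)-1$. So $H(x)H(-x)=1$, and $\hat S$ is the array attached to $H$. Moreover, (8) gives
$$v_A\hat S_{A,B-1}=v_B\hat S_{A-1,B}.\tag{9}$$

For $d=1$, apply (9) twice:
$$v_nv_{n+1}\hat S_{n+1,m-1}=v_nv_m\hat S_{n,m}=v_mv_{m+1}\hat S_{n-1,m+1}.$$
This is (E).

For $d\ge3$, consider any series $h(x)=\hat h(x^d)$, and let $\hat S$ be the array of $\hat h$. Since $(x^d+y^d)/(x+y)=\sum_{i<d}(-x)^iy^{d-1-i}$,
$$S_{dA+i,\,dB+d-1-i}=(-1)^i\hat S_{A,B}\qquad(0\le i<d),$$
and all other entries vanish. Suppose $u_n=0$ for $n\not\equiv0,-1\pmod d$. Then the only nontrivial equations are E$(dA,dB-1)$, which read
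$$u_{dA}\hat S_{A,B-1}=-u_{dB-1}\hat S_{A-1,B}.\tag{10}$$
For family I, this is (9).

We record two further facts about this family.

First, (8) and Schur's Pfaffian identity give the known principal specialization (cf. [R]). For $h=H$,
$$Q_\lambda(s)=\prod_iH_{\lambda_i}\prod_{i<j}\frac{v_{\lambda_i}-v_{\lambda_j}}{v_{\lambda_i}+v_{\lambda_j}},\qquad \frac{v_n-v_m}{v_n+v_m}=\frac{q^m-q^n}{1-q^{n+m}}.\tag{11}$$
To obtain (1), take $h=H(2zx/(1-q))$ and
$$r(n)=\frac{(1-aq^{n-1})(1-q^n/a)}{(1+q^{n-1})(1+q^n)},$$
which is a linear combination of $1$ and $w_{n-1}$.

Second, all of $v_n,w_n,H_n$ are regular unless $q$ is a root of unity of order at least 3. At $q=0$, $v_n=w_n=1$ for $n\ge1$. At $q=-1$,
$$H=\frac{1+x}{\sqrt{1-x^2}},\qquad (v_n,w_n)=\begin{cases}\big(\frac1n,\frac{n+1}{2n}\big)&n\text{ odd},\\[2pt] \big(0,\frac n{2n+2}\big)&n\text{ even}.\end{cases}\tag{12}$$
If $q$ has odd order $k\ge3$, then $H_k$ has a pole. If $q$ has order $2k\ge6$, then $v_k$ and $w_{k-1}$ have poles. So when $\beta\ne0$, these values of $q$ can occur only with $N<\infty$.

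### Family II

Take $c=\beta=1$ and put $X=x^{2M}$. Write $(1-X)^{-1/2}=\sum\omega_iX^i$ and $W_j=\sum_{i\le j}\omega_iX^i$.

If $u_n\ne0$, then $n+1$ equals $(2j+1)M$ or $(2j+1)M+1$ for some $j$. The truncation of $h(-x)$ to degrees at most $n+1$ is then $R(-x)W_j$. By (5) and symmetry,
$$S_{n+1,m-1}=(-1)^{n+1}\,[x^{n+m+1}]\ \sqrt{1-X}\;W_j.$$
Write E$(n,m)$ as $u_nS_{n+1,m-1}=u_mS_{m+1,n-1}$. Both sides vanish unless
$$\{n,m\}=\{(2j+1)M-1,\ (2k+1)M\}$$
for some $j,k\ge0$. In that case use
$$\frac d{dX}\big(\sqrt{1-X}\,W_j\big)=-\big(j+\tfrac12\big)\omega_jX^j(1-X)^{-1/2}.$$
It shows that both sides equal $(-1)^{M+1}\omega_j\omega_k/(2(j+k+1))$.

### Family III

Take $z=1$. Then $h_k=2$ for $1\le k\le N$, $h_{N+1}=2-b$, and $h_k=2-2b$ for $N+2\le k\le2N$. Also $u_n=b-1$ for $1\le n<N$, and $u_N=-1$.

For $n,m<N$, both sides of (E′) vanish. For $m<n=N$, formula (5) gives $S_{N+1,m-1}=2-2b$, and both sides equal $2b(b-1)$.

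## 4. There are no other solutions

Assume (E) and $\tau_{r,h}\ne1$. If $N<\infty$, use (G1) to set $s_k=0$ for $k>2N$. Then $N\ge1$ and $h\ne1$.

If $N<\infty$, then $r(N+1)=0$ while $r(1),\dots,r(N)\neq0$. Therefore
$$u_N\ne u_m\qquad(0\le m<N).\tag{T}$$

We use two observations repeatedly.

**Parity.** Since $h(x)h(-x)=1$, each even coefficient $h_k$ is a universal polynomial in the earlier ones. So two distinct such series first differ at an odd index $k$. If $k\ge3$, their ratio is $1+\epsilon x^k+O(x^{k+2})$.

**Extension.** It suffices to match $u_1,\dots,u_N$ and $h_1,\dots,h_{N+1}$ with a listed solution. Indeed, let $N<\infty$ and take $n=N$ and $m=1,\dots,N-1$ in (E′). These equations determine $h_{N+2},\dots,h_{2N}$ successively, dividing only by $u_N-u_m\ne0$. In family I, the same formulas show that the corresponding rational functions of $q$ are regular at the chosen point.

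### 4.1 A normal form

Let $d$ be the least positive index with $h_d\ne0$. For $g\mid d$, let $K(g)$ be the least $k$ with $g\nmid k$ and $h_k\ne0$, or $\infty$ if there is none. These are also the least such indices for $s$. So $d$ and every finite $K(g)$ are odd and less than $2N$.

At level $d$ we have $S_{i,j}=(-1)^jh_d$. Hence $u_n=u_m$ whenever $n+m=d-1$ and $1\le n,m\le N$. By (T) and $d<2N$, this forces $N\ge d-1$.

Let $\chi$ be the $d$-periodic function with $\chi(-1)=\chi(0)=0$ and $\chi(n)=u_n$ for $1\le n\le d-2$. Then $\chi(n)=\chi(-1-n)$. Call $n$ *$g$-generic* if $n\not\equiv0,-1\pmod g$.

**Lemma 6.** *Let $g\mid d$ be a period of $\chi$, and put $K=K(g)$.*

*(a) We have $u_n=\chi(n)$ for every $g$-generic $n$ with $1\le n\le\min(K,N)$.*

*(b) If $K<\infty$, then $K<N$, the number $K$ is a period of $\chi$, and*
$$u_n=u_{K-1-n}\qquad(1\le n\le K-2).\tag{13}$$

*Proof.* (a) Use induction on $n$. The claim holds for $n<d$ by definition. Suppose $n\ge d$ is generic and $u_n\ne\chi(n)$.

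Let $l$ be a multiple of $g$ in $[n+2,2n]$, and put $m=l-n-1$. Since $g$ is odd, $l\ne2n$, so $m+1<n$. The index $m$ is generic. Hence $u_m=\chi(m)=\chi(n)$ and $h_m=h_{m+1}=0$. Now (E′) gives $S_{n+1,m-1}=0$.

In the sum (5) for this entry, $k<K$, so only multiples $k$ of $g$ contribute. Also $l-k\ge n+2$. Induction on $l$ therefore gives $h_l=0$ for every multiple $l$ of $g$ in $[n+2,2n]$.

Let $j$ be the largest multiple of $g$ with $j\le n+1$ and $h_j\ne0$. Then $d\le j<n$, and $h_kh_{2j-k}=0$ for all $k<j$. So the coefficient of $x^{2j}$ in $h(x)h(-x)$ is $\pm h_j^2\ne0$, a contradiction.

(b) Here $g\ge3$ and $K\ge d+2$. At level $K$ we have $S_{i,j}=(-1)^jh_K$. This gives (13) whenever both indices are at most $N$.

For $0<k<K+d$, the product $h_kh_{K+d-k}$ vanishes unless $k\in\{d,K\}$. Thus $h_{K+d}=h_dh_K$. At level $K+d$ we obtain
$$S_{i,j}=(-1)^jh_dh_K\quad(j<d),\qquad S_{i,j}=0\quad(d\le j<K).$$
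So E$(K-1,d)$ gives $u_{K-1}=0$ if $K-1\le N$. Similarly, E$(K,d-1)$ gives $u_K=0$ if $K\le N$.

By (T), $K\notin\{N,N+1\}$. If $N+2\le K<2N$, then $u_N=u_{K-1-N}$, which also contradicts (T). Hence $K<N$.

It remains to prove $\chi(n)=\chi(K-1-n)$ for all $n$, since the right side equals $\chi(n-K)$. If neither argument is generic, both values are zero. Otherwise, by symmetry and periodicity, assume $1\le n\le g-2$. If $K-1-n$ is generic, use (13) and (a). If it is not, then $n\equiv K$ or $K-1\pmod g$. By (a), $\chi(n)$ equals $u_K$ or $u_{K-1}$, so both values are zero. ∎

Start with $g=d$ and replace $g$ by $\gcd(g,K(g))$ until $K(g)=\infty$. Then $h\in\mathbb C[[x^g]]$ and $\chi$ is $g$-periodic. Apply (G2) with
$$C(n)=\frac1{r(1)+\chi(n-1)}.$$
The denominators are among $r(1),\dots,r(N)$, so they are nonzero.

We may therefore assume that $r(1)=1$ and $\chi=0$. Lemma 6 applies to this new datum too.

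If $u_n=0$ for all $n\le N$, then (T) forces $N=\infty$, and we are in family (0). Otherwise let $M-1\le N$ be the least index with $u_{M-1}\ne0$. Then $M\ge\max(2,d)$, which leaves three cases.

### 4.2 The case $M=d\ge3$

Suppose $K=K(d)$ is finite. Since $h_{2d}=h_d^2/2$, equation E$(d,d-1)$ gives $u_d=-u_{d-1}\ne0$. By (13), both $u_{K-d}$ and $u_{K-d-1}$ are nonzero. One of these indices is $d$-generic, contradicting Lemma 6(a).

Hence $h=\hat h(x^d)$, and $u_n=0$ for all $d$-generic $n\le N$. Rescale so that $\hat h_1=1$ and $u_{d-1}=-1$. Put
$$\Lambda=\lfloor (N+1)/d\rfloor,\qquad y_B=-u_{dB-1}\quad(1\le B\le\Lambda).$$
If $N=d-1$, the datum already matches family I with $q=1$. So assume $N\ge d$.

Equation (10) with $A=B=1$ gives $u_d=1$. With $A=1$ it then gives
$$\hat S_{1,B-1}=\hat h_B-\hat h_{B+1}=y_B\hat h_{B+1}\qquad(B\le\Lambda).\tag{14}$$
By induction, $\hat h_{B+1}\ne0$ and $1+y_B\ne0$ for $B\le\Lambda$. Taking $B=1$ in (10) now gives $u_{dA}=y_A$ for $dA\le N$.

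By (14), it suffices to find $q$ with $y_B=v_B$ for all $B\le\Lambda$. If $\Lambda=1$, take $q=1$. Otherwise choose $q\ne\pm i$ with $v_2=y_2$, which is possible by (7).

For $2\le B<\Lambda$, take $A=2$ in (10). Using $\hat S_{2,B-1}=\hat h_B/2-\hat S_{1,B}$ and (14), we obtain
$$y_{B+1}\big(y_2+(2-y_2)y_B\big)=y_2(1+y_B).\tag{15}$$

If $y_2\ne0$, the right side is nonzero. So (15) is the recursion (7), with nonzero denominator. By induction, $v_B$ is regular at $q$ and equals $y_B$.

If $y_2=0$, then $q=-1$ and (15) says $y_By_{B+1}=0$. Suppose $y_j=v_j$ for all $j$ up to an even $B<\Lambda$. By (14) and parity, $\hat h_j=H_j$ for $j\le B+2$. Hence $y_{B+1}=v_{B+1}=1/(B+1)$. If $B+2\le\Lambda$, it follows that $y_{B+2}=0=v_{B+2}$.

In both cases we obtain family I.

### 4.3 The case $M>d$, $M\ge3$

Normalize $u_{M-1}=1$. The equations E$(n,m)$ with $m\le M-2$, together with (5), show that for $n\le N$,
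$$u_n\ne0\ \Longrightarrow\ h_{n+2}=\dots=h_{n+M-1}=0.\tag{16}$$

Let $R=\sum_{k\le M}h_kx^k$. Taking $n=M-1$ in (16) gives $h=R+O(x^{2M-1})$. Since $R$ is nonconstant,
$$R(x)R(-x)=1-cx^{2M}\quad\text{with }c\ne0.$$
Put $h^\circ=R/\sqrt{1-cx^{2M}}$. If $N=M-1$, the datum already matches family II. So assume $N\ge M$.

Let $e(x)=R(-x)h(x)=\sum e_kx^k$. By (5) and $h_{M+1}=0$,
$$S_{n-1,M}=(-1)^Me_{n+M},\qquad S_{n-1,M+1}=(-1)^{M+1}e_{n+M+1}.$$
Using (16), equation E$(n,M-1)$ becomes
$$u_nh_{n+M}=e_{n+M}\qquad(1\le n\le N).\tag{17}$$

From $e=1+O(x^{2M-1})$ and $e(x)e(-x)=1-cx^{2M}$ we get $e_{2M}=-c/2$. So $u_M\ne0$ by (17), and $h_{2M-1}=0$ by (16). Parity gives $h_{2M}=h^\circ_{2M}=c/2$, and hence $u_M=-1$. Equation E$(n,M)$ now becomes
$$u_n(h_1h_{n+M}-h_{n+M+1})=e_{n+M+1}\qquad(1\le n\le N).\tag{18}$$

We have $h^\circ_k\ne0$ for $k\equiv0,d,M\pmod{2M}$, and $0<d<M$. Consequently:

$(*)$ Any run of $M-1$ consecutive zero coefficients of $h^\circ$ starts at an index congruent to $M+1$ modulo $2M$.

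Suppose $h$ and $h^\circ$ first differ at an index $k\le N+M$. Then $k$ is odd and $k>2M$. Since $R(-x)h^\circ=\sqrt{1-cx^{2M}}$ is even, $e_k\ne0$. By (17) and (18), both $u_{k-M}$ and $u_{k-M-1}$ are nonzero. By (16), $h_{k-M+1}=\dots=h_{k-1}=0$. Then $(*)$ gives $2M\mid k$, a contradiction.

So $h$ and $h^\circ$ agree through degree $N+M$. By parity they also agree in degree $N+M+1$ if that number is even.

For odd $k$ with $kM-1\le N$, comparing the coefficients of $(1-cx^{2M})^{\pm1/2}$ gives
$$e_{(k+1)M}=-\tfrac1k\,h_{(k+1)M}\ne0,\qquad h_{(k+1)M-1}=0.$$
Thus (18) gives $u_{kM-1}=1/k$, and (17) gives $u_{kM}=-1/k$ if $kM\le N$.

For every other $n$ with $1\le n\le N$, we have $e_{n+M}=0$. If $u_n\ne0$, then (16) and (17) give $h_{n+2}=\dots=h_{n+M}=0$, contradicting $(*)$. So $u_n=0$, and we obtain family II.

### 4.4 The case $M=2$

Here $d=1$. Normalize $u_1=h_1=1$, so that $h_2=1/2$. If $N=1$, the datum matches family I with $q=1$. So assume $N\ge2$.

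Taking $m=1,2$ in (E′) gives, for $n\le N$,
$$(u_n-1)h_{n+2}=h_nh_2-h_{n+1}h_1,\tag{19}$$
$$(u_n-u_2)S_{n+1,1}=u_2(h_nh_3-h_{n+1}h_2).\tag{20}$$
Since $h_4=h_3-1/8$, equation (19) at $n=2$ gives $u_2h_4=1/8$. In particular, $u_2\ne0$.

Suppose $h_1,\dots,h_{n+1}$ and $u_1,\dots,u_{n-1}$ are known, where $2\le n\le N$. The following *step* determines $u_n$ and $h_{n+2}$.

* If $n$ is even, parity determines $h_{n+2}$. Provided $h_{n+2}\ne0$, equation (19) determines $u_n$.
* If $n$ is odd, then
$$S_{n+1,1}=h_1h_{n+2}-h_{n+3}=\tfrac12\sum_{k=2}^{n+1}(-1)^kh_kh_{n+3-k}$$
is already known. Provided it is nonzero, (20) determines $u_n$. Provided $u_n\ne1$, equation (19) then determines $h_{n+2}$.

We distinguish three possibilities for $h_3$.

**(i) $h_3\notin\{0,\frac14,\frac12\}$.** Choose $q$ with $v_2=1/(2h_3)-1$. Then $H_3=h_3$ and $q\notin\{0,-1,\pm i\}$.

Assume inductively that $h_j=H_j\ne0$ for $j\le n+1$ and $u_j=w_j$ for $j<n$, with all these functions regular at $q$. For $j\le n$, the function $v_j=H_j/H_{j+1}-1$ is then regular at $q$, with value different from $-1$.

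We claim that $v_n\ne v_m$ for $1\le m<n$. This is clear if $q=1$. Otherwise, equality would force $q^{n-m}=1$, and hence $v_{n-m-1}=-1$, which is impossible.

The right side of (19) is $\frac12h_{n+1}(v_n-v_1)\ne0$. For $n\ge3$, the right side of (20) is $u_2h_3h_{n+1}(v_n-v_2)\ne0$. So all provisos of the step hold, and $h_{n+2}\ne0$.

By §3, the rational functions $w_n$ and $H_{n+2}$ obey the same step. They are therefore regular at $q$, with values $u_n$ and $h_{n+2}$. This gives family I.

**(ii) $h_3\in\{\frac12,0\}$.** If $h_3=\frac12$, compare with the solution (12). If $h_3=0$, compare with the solution in family II given by
$$M=2,\qquad h^\circ=\frac{1+x+x^2/2}{\sqrt{1+x^4/4}}.$$
In both solutions, all even coefficients are nonzero. In both, $h_{n+2}\ne h_{n+3}$ and $u_n\ne1$ for odd $n\ge3$. So the step applies at every stage, and our datum agrees with the comparison solution.

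**(iii) $h_3=\frac14$.** Then $u_2=1$. Rescale $x$ so that $h_1=h_2=h_3=2$. Equations (19) and (20) become
$$(u_n-1)h_{n+2}=2(h_n-h_{n+1})=(u_n-1)(2h_{n+2}-h_{n+3}).\tag{21}$$
If $u_n=1$ for all $1\le n\le N$, then $N=\infty$ by (T), and $h=(1+x)/(1-x)$. This is family I with $q=0$.

Otherwise let $n\ge3$ be the least positive index with $u_n\ne1$. By (21), $h_1=\dots=h_n=2$ and $h_{n+3}=h_{n+2}$. We compare $h$ with $(1+x)/(1-x)$ using parity.

If $n$ is odd, then $h_{n+1}=2$, so $h_{n+2}=0$ by (21). Parity then gives $h_{n+3}=-2$, a contradiction.

So $n$ is even. Write $h_{n+1}=2-b$. Parity gives $h_{n+2}=h_{n+3}=2-2b$. By (21), $u_n(1-b)=1$, and so $b\ne0$.

If $N>n$, then (21) at $n+1$ gives $u_{n+1}=u_n\ne0$. Equation (E′) for the pair $(n+1,n)$ then gives
$$0=h_{n+1}^2-h_nh_{n+2}=b^2,$$
a contradiction.

Hence $N=n$. Before $u$ was rescaled we had $u_N=-1$, so originally $u_1=\dots=u_{N-1}=b-1$. This is family III.

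The proof of Theorem 2 is complete. ∎

### Proof of Corollary 3

Here $N=\infty$, and equivalence multiplies $r$ by a periodic function. A nonconstant rational function is not constant on any arithmetic progression. This excludes families (0), (II), and (I) with $d\ge3$.

So we are in family I with $d=1$. Since $h_1\ne0$, operation (G2) is only a constant rescaling. Hence $w_n$ is a nonconstant rational function of $n$.

This fails for $q=0$, and by (12) it fails for $q=-1$. Roots of unity of order at least 3 do not occur, by §3. For any other $q\ne1$, $w_n$ is a nonconstant rational function of $q^n$. That is impossible, because the sequences $n^iq^{jn}$ are linearly independent.

Thus $q=1$ and $w_n=n(n+1)/2$. The converse was proved in §3. ∎

## 5. Proof of Theorem 4

We first establish a Padé-type property of staircase functions. The branching rule [Mac, III.5] gives
$$P_{\delta_n}(\sigma+[x])=\sum_{k=0}^nP_{\delta_n\setminus k}(\sigma)\,x^k,\tag{22}$$
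where $\delta_n\setminus k$ omits the part $k$, and $\delta_n\setminus0=\delta_n$.

**Lemma 7.** *The polynomial $p(z)=z^nP_{\delta_n}(\sigma+[1/z])$ satisfies*
$$p(z)\equiv e^{2\xi(\sigma,z)}p(-z)\pmod{z^{2n+1}}.$$

*Proof.* Bernstein's formula [Mac, I.5, Ex. 29] and $P_{\delta_n}=s_{\delta_n}$ give
$$(-1)^ne^{\xi(\sigma,z)}p(-z)=\sum_k s_{(k,\delta_n)}(\sigma)\,z^{k+n}.$$
For $k=n-1,n-3,\dots,1-n$, the Jacobi–Trudi determinant of $s_{(k,\delta_n)}$ has two equal rows. So the odd part of the left side is $O(z^{2n+1})$, which is the assertion. ∎

Now let $L$ be a positive integer and let $\eta$ be real. Define $\sigma^{(d)}$ by $e^{2\xi(\sigma^{(d)},x)}=H(x^d)$. The q-binomial theorem gives
$$\log H(x)=\sum_{k\ \rm odd}\frac{2}{k(1-q^k)}\Big(\frac{(1-q)x}2\Big)^k=\sum_{k\ \rm odd}\frac{\sinh^k\eta}{k\sinh k\eta}\,x^k.$$
Therefore $\sigma^{(d)}(\eta)=\sigma^{(d)}(0)+\gamma$. We claim that
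$$Z_{d,L}(t;\eta)=\frac{P_{\delta_{dL}}(t+\sigma^{(d)})}{P_{\delta_{dL}}(\sigma^{(d)})}.\tag{23}$$

**Step 1: $Z_{d,L}$ is a translated staircase.** The datum (2) satisfies (E). For $d\ge3$ it lies in family I, with $\beta=-1/v_L$. For $d=1$, the identity $v_n-v_{n-1}=1-\theta v_{n-1}v_n$ shows that $u_n$ is proportional to $w_n$.

Here $N=dL$, so $Z_{d,L}$ is a polynomial KdV tau-function. Write $\langle k\rangle!=\langle1\rangle\cdots\langle k\rangle$. We have
$$Z_{d,L}([x];\eta)=\sum_n\rho_nh_nx^n=\sum_{k=0}^Lb_kx^{dk},\qquad b_k=\frac{\langle L+k\rangle!}{\langle L-k\rangle!\,\langle k\rangle!\,\prod_{j=1}^k\cosh j\eta},$$
because
$$\frac{b_k}{b_{k-1}}=\langle L\rangle^2\,\frac{(1-v_{k-1}/v_L)(1+v_k/v_L)}{1+v_{k-1}}=\frac{\langle L-k+1\rangle\langle L+k\rangle}{\langle k\rangle\cosh k\eta}.$$
The $b_k$ are positive and independent of $d$.

By (F3), $Z_{d,L}$ is proportional to $P_{\delta_n}(t+\sigma')$ for some $n$ and $\sigma'$. Its top homogeneous term is a multiple of $P_{\delta_n}$, so $n\le N$. By (22) and $b_L\ne0$, we also have $n\ge dL$. Thus $n=dL$.

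Put $p_1(z)=\sum b_kz^{L-k}$, so that $p_1(0)\ne0$. Lemma 7 gives
$$e^{2\xi(\sigma',z)}\equiv \frac{p_1(z^d)}{p_1(-z^d)}\pmod{z^{2dL+1}}.\tag{24}$$

**Step 2: identifying the translation.** We have $H_k=\prod_{j<k}\cosh j\eta\,/\langle k\rangle!$. So (11) gives, for $1\le k\le L$,
$$\frac{P_{\delta_L\setminus k}(\sigma^{(1)})}{P_{\delta_L}(\sigma^{(1)})}=\frac2{H_k}\prod_{\substack{1\le j\le L\\ j\ne k}}\frac{\langle j+k\rangle}{\langle|j-k|\rangle}=b_k.$$
By (22) and Lemma 7,
$$p_1(z)/p_1(-z)\equiv H(z)\pmod{z^{2L+1}}.$$
Substitute $z^d$ for $z$ and compare with (24). This gives $\sigma'_j=\sigma^{(d)}_j$ for $j<2dL$. The polynomial $P_{\delta_{dL}}$ depends only on these times, so (23) follows.

**Step 3: arbitrary $L$.** Applying (23) at $\eta$ and at $0$ gives
$$Z_{d,L}(t+\gamma;0)=Z_{d,L}(\gamma;0)\,Z_{d,L}(t;\eta)$$
for every positive integer $L$.

Since $\gamma_{dk}=O(\eta^{k-1})$, both sides are well-defined formal series in $\eta$ and $t$ for arbitrary $L\ne0$. Each coefficient is a Laurent polynomial in $L$. Equality at all positive integers therefore implies equality for all $L\ne0$. Finally, $Z_{d,L}(\gamma;0)=1+O(\eta^2)$ is invertible. ∎

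**A check.** Take $d=3$, $L=-1/6$ and $t=[x]$ in Theorem 4. The coefficient of $\eta^2x^3$ on the right is $385/3888$. On the left, the intersection numbers $\langle\tau_0^3\tau_4\rangle_1=1/24$ and $\langle\tau_1\tau_4\rangle_2=1/384$ give
$$\frac{945}{18}\Big(\frac23\Big)^4\Big(\frac1{6\cdot24}+\frac1{384}\Big)=\frac{385}{3888}.$$
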